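\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath, amssymb, enumerate}
\numberwithin{equation}{section}

\newtheorem*{tmnl}{Theorem}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\spn}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Hilb}{Hilb}
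\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title{How many rational points are on a secant variety?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count rational points of bounded height on the higher secant varieties of an arbitrary projective variety $X$ over a number field.

Let $X$ have dimension $m$, and embed it by forms of degree $d$. For all $r$ up to a constant times $d^m$, we prove an asymptotic formula with a power saving on a dense open subset of the $r$th secant variety. This range is optimal up to the constant, and the formula proves the Batyrev--Manin conjecture for these varieties. The proof sums over the secant planes. We treat each plane by the geometry of numbers, and we count the planes by the determinant method.
\end{abstract}
\maketitle

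\section{Introduction}

This paper concerns rational points on {\itshape secant varieties}. Let $K$ be a number field of degree $g$, and let $X \subseteq \PP^n_K$ be a geometrically integral projective variety of dimension $m \geq 1$ and degree $e$, with Hilbert function $h_X$. Write $\nu_d$ for the Veronese map given by all monomials of degree $d$. For a finite set $Z \subset X(\Kbar)$, write $\spn{Z}$ for the linear span of $\nu_d(Z)$. The $r$th secant variety $\sigma_r = \sigma_r(X, d)$ is the closure of the union of the {\itshape secant planes} $\spn{Z}$ with $\#Z = r$. When $X$ is a projective space, $\sigma_r$ parameterizes symmetric tensors of order $d$ and border rank at most $r$.

Let $H$ be the Euclidean height relative to $K$ (see Section \ref{sec:heights}). For an open subset $U \subseteq \sigma_r$, the problem is to estimate
\[
N_U(B) := \#\{ a \in U(K) : H(a) \leq B \}.
\]
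Schanuel \cite{schanuel} proved that $\PP^{r-1}$ has $\sim s_{K,r} B^r$ points of height at most $B$, for an explicit $s_{K,r} > 0$. Our main result says that on $\sigma_r$ one may simply add up the contributions of the secant planes.

\begin{tmnl}
Let $r \geq 2$, and suppose that there are positive integers $j$ and $k$ with
\begin{equation}\label{eq:hyp}
r \leq h_X(j), \qquad r \leq e k^m, \qquad d > 2j + 2mk.
\end{equation}
Then there is a dense open subset $U \subseteq \sigma_r(X,d)$ for which
\begin{equation}\label{eq:main}
N_U(B) = c B^r + O\big(B^{r - \frac{1}{2gd}}\big), \qquad c = s_{K,r} \sum_{Z \in \cZ} \frac{1}{H(\spn{Z})}.
\end{equation}
Here $\cZ$ is the collection of Galois-stable $r$-element subsets of $X(\Kbar)$ satisfying the open condition of Definition \ref{df:admissible}. The series converges, and $c > 0$ unless $U(K)$ is empty.

Integers $j$ and $k$ as in \eqref{eq:hyp} exist whenever $d \geq 2e$ and
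\begin{equation}\label{eq:range}
2 \leq r \leq e \left\lfloor \frac{d - 2e}{4m} \right\rfloor^m.
\end{equation}
\end{tmnl}

Nothing is assumed about the geometry or the arithmetic of $X$: it may be singular, or of general type. Once $r \geq h_X(d) \sim e d^m/m!$, the variety $\sigma_r$ is the whole linear span of $\nu_d(X)$. So the order of magnitude in \eqref{eq:range} cannot be improved, and as $d \to \infty$ the theorem covers a proportion of the nonlinear secant varieties which is bounded below in terms of $m$ alone. We do not treat the remaining values of $r$.

When $X = \PP^m$ and $d$ is larger, the set $U$ has a simple description. Identify a symmetric tensor of order $d$ in $m+1$ variables with the vector $a = (a_\alpha)_{|\alpha| = d}$ of its distinct entries. Its {\itshape rank} is the least number of complex symmetric tensors of rank one with sum $a$.

\begin{co}\label{co:waring}
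Let $r \geq 2$ and $d \geq (2m+2)r - 1$. The number of integral symmetric tensors of order $d$ in $m+1$ variables, of rank $r$ and Euclidean norm at most $B$, is
\[
\frac{\pi^{r/2}}{\Gamma(\frac r2 + 1)} \bigg( \sum_Z \frac{1}{\covol \Lambda_Z} \bigg) B^r + O\big(B^{r - \frac{1}{2d}}\big).
\]
Here $Z$ runs over all Galois-stable sets of $r$ points of $\PP^m(\overline{\QQ})$, and $\Lambda_Z$ is the lattice of integral tensors in the span of $\nu_d(Z)$.
\end{co}

\smallskip
The {\itshape Batyrev--Manin conjecture} \cite{BM} predicts that the growth of $N_U(B)$, for small enough $U$, is governed by a birational invariant of the polarized variety. Batyrev and Tschinkel \cite{BT} extended the conjecture to singular varieties, and proposed that the leading constant is a sum over the fibers of a certain fibration. In Section \ref{sec:BM} we show that under \eqref{eq:hyp} the invariant is $r$ and the fibers are the secant planes. Thus the theorem proves the conjecture for $\sigma_r$.

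\medskip
{\itshape Summary of the proof.} Each point of $U(K)$ lies on exactly one plane $\spn{Z}$ with $Z \in \cZ$ (Lemma \ref{lm:param}). Write $H(Z)$ for the product of the heights of the points of $Z$. The planes with $H(Z)$ small supply the main term, by a uniform form of Schanuel's theorem. The remaining planes present two difficulties.

First, the lattice of integral points on $\spn{Z}$ may be very skew, so that the usual error terms are too large to sum. We instead attach to each point the $r \times r$ minors of its catalecticant matrix. These take few values, and a divisor bound shows that they nearly determine the point. Hence $\spn{Z}$ contributes $O(B^{r + \varepsilon} H(Z)^{2j - d})$, with no secondary term (Lemma \ref{lm:large}).

Second, we must count the planes. In $\PP^m$ there are $\gg Y^{r+1}$ Galois orbits of size $r$ with $H(Z) \leq Y$, since that many lie on a single line. A bound for all orbits therefore reaches only $r \ll d$. We prove that, subject to an open condition, the exponent drops to $2mk + \frac12$, which has order $r^{1/m}$ (Proposition \ref{pr:planes}). To do so we sort the orbits by their reduction modulo a prime. If two orbits have the same reduction, then the forms vanishing to high order on one are highly divisible on the other, and a determinant argument shows that each class is bounded in size.

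\medskip
{\itshape Comparison to earlier work.} The closest results that we know of concern matrices. Katznelson \cite{katznelson} counted integer matrices of given rank, Eskin and Katznelson \cite{EK} treated symmetric matrices, and Gargava, Serban, Viazovska and Viglino \cite{GSVV} extended Katznelson's theorem to number fields. A matrix of rank $r \geq 2$ has infinitely many decompositions, and one sums over its row space instead. In our setting the decomposition is unique, and is in general defined over an extension of $K$. We know of no earlier asymptotic formula for secant varieties in the range \eqref{eq:hyp}.

Algebraic points of fixed degree and bounded height have been counted by Schmidt \cite{schmidt93}, Gao \cite{gao}, Masser and Vaaler \cite{MV}, and Widmer \cite{widmer}, among others. These counts include the points on lines, so their exponents are at least linear in $r$. Kass and Thorne \cite{KT} counted points on $\Hilb^2(\PP^2)$ by summing lattice point counts over the fibers of a projective bundle. Our heights $H_i(Z)$ are the analogues for $r$ points of the covolume heights used there.

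Several other tools are borrowed. Recovering a decomposition from a catalecticant goes back to Sylvester; see \cite{IK}. The determinant method is due to Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB}; see also Salberger \cite{salberger}, and Liu \cite{liu} for its relation to local positivity. The filtration in Lemma \ref{lm:det} is of the kind used by Faltings and W\"ustholz \cite{FW} and by Corvaja and Zannier \cite{CZ}. Finally, our open condition amounts to a lower bound for a multipoint Seshadri constant, and we verify it by the standard specialization to a complete intersection.

\section{Background on secant varieties}

In this section we define the open set $U$, describe its rational points, and compare several heights attached to a secant plane.

We fix $K, X, r, j, k, d$ satisfying \eqref{eq:hyp}. Implied constants may depend on these data and on $\varepsilon > 0$, and on nothing else. We assume that $B \geq 2$, and we put
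\begin{equation}\label{eq:params}
M := 8mr, \qquad D := kM + r, \qquad \tau := 2k + \frac{1}{3m}, \qquad \gamma := 2mk + \frac12.
\end{equation}
These are chosen so that
\begin{equation}\label{eq:ineqs}
\frac{2D}{M} < \tau, \qquad m\tau < \gamma, \qquad \gamma + \frac12 \leq d - 2j.
\end{equation}

\subsection{Definitions; admissible sets}
Write $S(i)$ for the module of forms of degree $i$ in $x_0, \dots, x_n$, over a ring that will be clear from context. For a subscheme $Z \subset \PP^n$, write $I_Z(i) \subseteq S(i)$ for the forms vanishing on $Z$. Let $\cX$ be the closure of $X$ in $\PP^n_{\cO_K}$, which is flat over $\cO_K$.

\begin{df}\label{df:admissible}
Let $\Omega$ be an algebraically closed field which is an $\cO_K$-algebra. A finite set $Z$ of smooth points of $\cX_\Omega$ is \textbf{general} if
\begin{enumerate}[(G1)]
\item the map $S(D) \to \bigoplus_{P \in Z} \cO_{\cX_\Omega}(D) \otimes \cO_{\cX_\Omega, P}/\mathfrak{m}_P^M$ is surjective, and
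\item the forms in its kernel have only finitely many common zeros on $\cX_\Omega$.
\end{enumerate}
A set $Z \subset X(\Kbar)$ is \textbf{admissible} if it is general, has $r$ elements, and imposes independent conditions on $S(j)$. We write $\cZ$ for the collection of admissible sets stable under $\operatorname{Gal}(\Kbar/K)$.
\end{df}

Every subset of a general set is general, since removing a point preserves surjectivity and enlarges the kernel.

\begin{lm}\label{lm:open}
For each $s \leq r$, the ordered general sets of size $s$ are the geometric points of an open subscheme of the fiber power $\cX^s$ over $\cO_K$. The ordered admissible sets form a dense open subset of $X^r$.
\end{lm}

\begin{proof}
The tuples of distinct smooth points form an open subscheme of $\cX^s$. Over it, the map in (G1) is a map of vector bundles, so its surjectivity is an open condition. Where it is surjective, its kernel is a subbundle. The common zeros in (G2) then form a proper family, and (G2) is open by semicontinuity of fiber dimension.

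Imposing independent conditions on $S(j)$ is also open, and it holds for some $r$-tuple because $r \leq h_X(j)$. As $X^r$ is geometrically irreducible, it remains to find one general set of size $r$.

By Bertini's theorem, there are $f_1, \dots, f_m \in S(k)$ cutting $X$ transversally in $ek^m$ smooth points. Let $Z$ consist of $r$ of them. The kernel in (G1) contains each $f_i^M \cdot S(r)$, which gives (G2). For (G1), choose a linear form $\ell$ with no zero on $Z$. For each $P \in Z$ choose $u_P \in S(r)$ vanishing on $Z - \{P\}$ but not at $P$. The forms
\[
u_P \, f_1^{\alpha_1} \cdots f_m^{\alpha_m} \, \ell^{k(M - |\alpha|)} \in S(D)
\]
with $|\alpha| = i < M$ give a basis of $\mathfrak{m}_P^i/\mathfrak{m}_P^{i+1}$, and lie in $\mathfrak{m}_Q^{i+1}$ at every other $Q \in Z$. Descending induction on $i$ gives (G1).
\end{proof}

\subsection{Parametrization of rational points}
We regard the coordinate vector $a$ of a point of $\sigma_r$ as a linear functional on $S(d)$, so that $\nu_d(P)$ is evaluation at a coordinate vector for $P$. The {\itshape catalecticant} of $a$ is the matrix
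\[
C(a) := \big( a(u u') \big)_{u, u'},
\]
where $u$ and $u'$ run over the monomials of degrees $j$ and $d - j$ respectively.

Let $Z$ be admissible. Then $Z$ imposes independent conditions on $S(i)$ for all $i \geq j$, and its ideal is generated in degrees at most $j+1$ \cite[Chapter 4]{eisenbud}. Since $d - j \geq j + 1$, the forms in $I_Z(d-j)$ cut out $Z$ as a scheme, and
\begin{equation}\label{eq:generate}
S(j) \cdot I_Z(d-j) = I_Z(d).
\end{equation}
Fix coordinate vectors for the points of $Z$, and let $E_i$ be the matrix with rows $\nu_i(P)$, $P \in Z$. It has rank $r$ for $i \geq j$. Each $a \in \spn{Z}$ has a unique expression $a = \sum_{P \in Z} \lambda_P \nu_d(P)$, and then
\begin{equation}\label{eq:cat}
C(a) = E_j^{\mathsf T} \diag(\lambda_P) \, E_{d-j}.
\end{equation}
In particular, the rank of $C(a)$ is the number of nonzero $\lambda_P$.

\begin{df}
Write $\spn{Z}^\circ \subset \spn{Z}$ for the locus where every $\lambda_P$ is nonzero. Let $U \subseteq \sigma_r$ be the union of the $\spn{Z}^\circ$ over all admissible $Z$.
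\end{df}

\begin{lm}\label{lm:param}
The set $U$ is a dense open subset of $\sigma_r$, defined over $K$. The union defining it is disjoint, and
\[
U(K) = \bigsqcup_{Z \in \cZ} \spn{Z}^\circ(K).
\]
\end{lm}

\begin{proof}
If $a \in \spn{Z}^\circ$, then by \eqref{eq:cat} the kernel of $C(a)$ on $S(d-j)$ is $I_Z(d-j)$. So $a$ determines $Z$. This proves disjointness, and shows that $Z$ is Galois-stable when $a$ is $K$-rational. The set $U$ is Galois-stable, and it is dense by Lemma \ref{lm:open}.

To see that $U$ is open, let $G$ be the Grassmannian of subspaces of codimension $r$ in $S(d-j)$. Let $\Sigma^\circ$ be the set of triples $(Z, I_Z(d-j), a)$ with $Z$ admissible and $a \in \spn{Z}^\circ$, and let $\Sigma$ be its closure in $\Hilb^r(X) \times G \times \sigma_r$. Then $\Sigma$ is proper and surjects onto $\sigma_r$. Every $(Z', V, a) \in \Sigma$ satisfies the closed conditions
\[
V \subseteq I_{Z'}(d-j), \qquad a(S(j) \cdot V) = 0.
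\]

If $Z'$ is admissible, these give $V = I_{Z'}(d-j)$, and then $a \in \spn{Z'}$ by \eqref{eq:generate}. Thus $\Sigma^\circ$ is the subset of $\Sigma$ where $Z'$ is admissible and $C(a)$ has rank at least $r$, which is open.

If instead $a \in \spn{Z}^\circ$ for an admissible $Z$, then $V \subseteq \ker C(a) = I_Z(d-j)$, with equality by dimension. Hence $Z' \subseteq Z$, and so $Z' = Z$. Therefore $\Sigma^\circ$ is the full preimage of $U$. It follows that $\sigma_r - U$ is the image of $\Sigma - \Sigma^\circ$, which is closed.
\end{proof}

\subsection{Heights of secant planes}\label{sec:heights}
Let $L/K$ be a finite extension. For a place $v$ of $L$, let $|\cdot|_v$ extend the usual absolute value on $\QQ_v$, and put $n_v = [L_v : \QQ_v]/[L : K]$. Let $\|\cdot\|_v$ be the Euclidean norm if $v$ is infinite, and the maximum norm otherwise. The height of a nonzero vector $x$ over $L$ is
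\[
H(x) := \prod_v \|x\|_v^{n_v} \geq 1.
\]
It is independent of $L$ and of scaling. The height of a linear space is that of its Pl\"ucker vector. For a finite set $Z \subset X(\Kbar)$ we put
\[
H(Z) := \prod_{P \in Z} H(P).
\]
For admissible $Z$ and $i \geq j$, let $\wedge^r E_i$ be the vector of maximal minors of $E_i$, and put $H_i(Z) := H(\wedge^r E_i)$. Thus $H_d(Z) = H(\spn{Z})$. When $K = \QQ$ and $Z \in \cZ$, the number $H_i(Z)$ is the covolume of the lattice of integral forms in $I_Z(i)$, and also of its orthogonal lattice \cite{schmidt67}.

\begin{lm}\label{lm:heights}
For admissible $Z$ and $j \leq i \leq d$, we have $H_i(Z) \gg H(Z)^{i-j}$.
\end{lm}

\begin{proof}
Fix a place $v$. There is a linear form $\ell$ over $\overline{L}_v$ with $\|\ell\|_v = 1$ and $|\ell(P)|_v \geq c_v \|P\|_v$ for all $P \in Z$. At a finite place we may take $c_v = 1$, as the residue field is infinite. At an infinite place, a random $\ell$ on the unit sphere shows that $c_v > 0$ may be taken to depend only on $n$ and $r$.

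For monomials $u_1, \dots, u_r$ of degree $j$, we have
\begin{equation}\label{eq:shift}
\det\big( (\ell^{i-j} u_b)(P) \big)_{b, P} = \prod_{P \in Z} \ell(P)^{i-j} \cdot \det\big( u_b(P) \big)_{b, P}.
\end{equation}
By the Cauchy--Binet formula, the left side is a linear combination of the maximal minors of $E_i$. The coefficients are integral if $v$ is finite, and bounded if $v$ is infinite. Hence
\[
\|\wedge^r E_i\|_v \gg \|\wedge^r E_j\|_v \prod_{P \in Z} \|P\|_v^{i-j},
\]
with implied constant $1$ at the finite places. Take the product over $v$, and use $H_j(Z) \geq 1$.
\end{proof}

\section{Lattice points on a secant plane}

We need two estimates for the number of points on a single plane. The first is a uniform version of Schanuel's theorem; compare Thunder \cite{thunder}. We recall the argument in order to make the uniformity clear.

\begin{lm}\label{lm:schanuel}
Let $V \subseteq K^N$ be a subspace of dimension $s \geq 2$. Then
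\[
\#\{ a \in \PP(V)(K) : H(a) \leq B \} = \frac{s_{K,s}}{H(V)} B^s + O\big( B^{s - 1/g} \log B \big),
\]
with an implied constant depending only on $K$ and $s$.
\end{lm}

\begin{proof}
Fix an integral ideal $\fa$ in each ideal class. A point of $\PP(V)(K)$ is represented by a vector $x \in V$ whose coordinates generate one of these ideals, and $x$ is unique up to units. Its height is $\Nm(\fa)^{-1} \prod_{v \mid \infty} \|x\|_v^{n_v}$.

Schanuel's fundamental domain for the units modulo torsion is defined by conditions on the norms $\|x\|_v$ alone. So we must count vectors in $(B \Nm \fa)^{1/g} \mathcal{F}$, where $\mathcal{F} \subset V \otimes_\QQ \RR$ is a bounded region which, up to isometry, does not depend on $V$. Its boundary is Lipschitz parameterizable \cite{schanuel, MV}.

By M\"obius inversion it suffices to count the points of $V \cap (\fa\fc)^{\oplus N}$ in this region, for integral ideals $\fc$ of norm at most $B$. This lattice has rank $sg$, and its shortest vector has length $\gg \Nm(\fc)^{1/g}$. By \cite[Theorem 1]{schmidt67}, its covolume is $\Nm(\fa\fc)^s H(V)$ times a constant depending only on $K$ and $s$. The number of points differs from the ratio of volume to covolume by $O((B/\Nm \fc)^{s - 1/g})$; see \cite[Lemma 2]{MV}. Summing over $\fc$ and $\fa$ gives the formula, and the case $V = K^s$ identifies the constant.
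\end{proof}

The error term above does not decay with $H(V)$. The second estimate gives up a factor of $B^\varepsilon$ in exchange for decay.

\begin{lm}\label{lm:large}
For $Z \in \cZ$ we have
\[
\#\{ a \in \spn{Z}^\circ(K) : H(a) \leq B \} \ll \frac{B^{r + \varepsilon}}{H_j(Z) H_{d-j}(Z)} \ll \frac{B^{r + \varepsilon}}{H(Z)^{d - 2j}}.
\]
\end{lm}

\begin{proof}
The second inequality follows from Lemma \ref{lm:heights}. For the first, represent each point by a vector $a$ over $\cO_K$ whose coordinates have all their conjugates $O(B^{1/g})$. We count these vectors in two steps.

\smallskip
{\itshape The minors take few values.} By \eqref{eq:cat}, the matrix of $r \times r$ minors of $C(a)$ is
\[
\wedge^r C(a) = \prod_{P \in Z} \lambda_P \cdot (\wedge^r E_j)^{\mathsf T} (\wedge^r E_{d-j}).
\]
It is nonzero, and its entries lie in $\cO_K$ and have conjugates $O(B^{r/g})$. It spans a line that depends only on $Z$ and has height $H_j(Z) H_{d-j}(Z)$.

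Let $y$ be a $K$-vector spanning this line, and let $\fa$ be the fractional ideal generated by its entries. Then $\wedge^r C(a) = \xi y$, where $\xi \in \fa^{-1}$ is nonzero and $|\xi|_v \ll B^{r/g}/\|y\|_v$ at each infinite place. Now the number of nonzero $\xi \in \fa^{-1}$ with $|\xi|_v \leq R_v$ for all $v \mid \infty$ is $O(\Nm(\fa) \prod_v R_v^{n_v})$. Indeed, there are none unless this quantity is at least $1$, and after multiplying by an element of $K^\times$ we may assume that $\fa$ lies in a fixed finite set and that the $R_v$ are comparable. So the number of possible values of $\wedge^r C(a)$ is
\[
O\big(B^r/H(y)\big) = O\big(B^r H_j(Z)^{-1} H_{d-j}(Z)^{-1}\big).
\]

\smallskip
{\itshape Each value is taken $O(B^\varepsilon)$ times.} Fix one of our vectors $a_0$, and an $r \times r$ submatrix $C'$ of $C$ with $\Delta := \det C'(a_0) \neq 0$. Suppose that $\wedge^r C(a) = \wedge^r C(a_0)$, and put $\mu_P := \lambda_P(a)/\lambda_P(a_0)$. These ratios determine $a$. By uniqueness of the decompositions of $a$ and $a_0$, the Galois group permutes the $\mu_P$ as it permutes the $P$. So $\mu_P$ lies in $K(P)$, a field of degree at most $gr$.

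By \eqref{eq:cat}, the numbers $\Delta \mu_P$ are the eigenvalues of $\Delta \, C'(a_0)^{-1} C'(a)$. This is a matrix over $\cO_K$ whose entries have conjugates $O(B^{r/g})$, and its determinant is $\Delta^r$. Thus each $\Delta \mu_P$ is an algebraic integer with conjugates $O(B^{r/g})$, and it divides the nonzero rational integer $\Nm_{K/\QQ}(\Delta)^r = O(B^{r^2})$.

A rational integer with $t$ divisors has at most $t^{gr}$ ideal divisors in $K(P)$. So there are $O(B^{\varepsilon})$ possibilities for the ideal $(\Delta \mu_P)$. Two generators of this ideal with conjugates $O(B^{r/g})$ differ by a unit whose logarithmic embedding lies in a cube of side $O(\log B)$. By Northcott's theorem, a cube of side $1$ contains the embeddings of $O(1)$ units, uniformly over fields of degree at most $gr$. Hence there are $O((\log B)^{gr})$ such generators. Multiplying over $P \in Z$ and adjusting $\varepsilon$ completes the proof.
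\end{proof}

\section{Counting planes by the determinant method}

The aim of this section is the following bound.

\begin{pr}\label{pr:planes}
With $\gamma = 2mk + \frac12$, the series $\sum_{Z \in \cZ} H(Z)^{-\gamma}$ converges.
\end{pr}

We begin by showing that few algebraic points of small height can be $\fp$-adically close to a finite set together with all of their conjugates. For a prime $\fp$ of $K$, write $q$ for its norm, $\cO_\fp$ for the localization of $\cO_K$ at $\fp$, and $\varpi$ for a uniformizer.

\begin{lm}\label{lm:det}
Let $T \geq 1$, and let $\fp$ be a prime with $q > T^\tau$. Let $F_1, F_2, \dots \in S(D)$ be forms over $\cO_\fp$ whose reductions have finitely many common zeros on $\cX_{\overline{\FF}_q}$. Let $\cS$ be the set of $P \in X(\Kbar)$ such that $H(P) \leq T$ and
\begin{equation}\label{eq:close}
|F_i(P)|_v \leq |\varpi|_v^M \, \|P\|_v^D \qquad \text{for all $i$ and all places $v \mid \fp$ of $\Kbar$}.
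\end{equation}
Then $\#\cS = O(1)$, uniformly in $T$, $\fp$ and the $F_i$.
\end{lm}

\begin{proof}
Let $W \subseteq X$ be an integral closed subscheme over $K$, of dimension $u \geq 1$ and degree $e_W$. We claim that there is a form over $K$, of degree bounded in terms of $e_W$, which vanishes on $\cS \cap W$ but not on $W$. The lemma follows by starting from $W = X$ and repeatedly applying the claim to the components of the intersection. B\'ezout's theorem bounds the number and the degrees of these components at each of the $m$ steps.

Let $R$ be the quotient of $\cO_\fp[x_0, \dots, x_n]$ by the ideal of all forms vanishing on $W$. Each graded piece $R_t$ is free over $\cO_\fp$ of rank $h := h_W(t)$. By Nakayama's lemma it has a basis of monomials $\phi_1, \dots, \phi_h$. Chardin's bound \cite{chardin} for the Hilbert function of a reduced equidimensional scheme states that
\begin{equation}\label{eq:chardin}
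h \leq e_W \binom{t + u}{u}.
\end{equation}
For a suitable $t$, we will show that
\[
\Delta := \det\big( \phi_i(P_b) \big)_{1 \leq i, b \leq h}
\]
vanishes for all $P_1, \dots, P_h \in \cS \cap W$. Then some nonzero element of $R_t \otimes \Kbar$ vanishes on $\cS \cap W$. As this set is Galois-stable, the element can be chosen over $K$, which proves the claim.

Fix a place $v \mid \fp$ of $\Kbar$, with valuation ring $\cO_v$ and residue field $\overline{\FF}_q$. The graded ring $\overline{R} := R \otimes \overline{\FF}_q$ has Hilbert function $h_W$, so it has dimension $u + 1$ and multiplicity $e_W$. The $F_i$ have finitely many common zeros on $\operatorname{Proj} \overline{R} \subseteq \cX_{\overline{\FF}_q}$. Hence so do $u$ suitable $\cO_v$-linear combinations $y_1, \dots, y_u$ of them. Choose a linear form $y_0$ over $\cO_v$ that vanishes at none of these zeros.

Then $\overline{R}$ is a finite module over the polynomial ring $A = \overline{\FF}_q[y_0, \dots, y_u]$. Comparing Hilbert series shows that its rank is $\rho := e_W D^u$. The algebra $\overline{R} \otimes_A \operatorname{Frac} A$ has dimension $\rho$ and is generated by $x_0, \dots, x_n$. It therefore has a basis of monomials $\beta_1, \dots, \beta_\rho$ of degree less than $\rho$.

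Take $t = \rho + Dz$, with $z$ a positive integer to be chosen. The elements
\begin{equation}\label{eq:elements}
\beta_i \, y_0^{\,t - \deg \beta_i - D|\alpha|} \, y_1^{\alpha_1} \cdots y_u^{\alpha_u} \qquad (1 \leq i \leq \rho, \ |\alpha| \leq z)
\end{equation}
are linearly independent in $\overline{R}_t$. So they extend to an $\cO_v$-basis of $R_t \otimes \cO_v$, and we may compute $|\Delta|_v$ in this basis. Scale the $P_b$ so that $\|P_b\|_v = 1$. By \eqref{eq:close}, the row belonging to \eqref{eq:elements} is divisible by $\varpi^{M|\alpha|}$, and all other rows are integral. The mean of $|\alpha|$ in \eqref{eq:elements} is $uz/(u+1)$. Therefore, for any scaling,
\[
|\Delta|_v \leq |\varpi|_v^{M \Theta} \prod_b \|P_b\|_v^t, \qquad \Theta := \rho \binom{z + u}{u} \frac{uz}{u+1}.
\]
At every other place, $|\Delta|_v \leq \prod_b \|P_b\|_v^t$ by the ultrametric inequality or Hadamard's inequality. If $\Delta \neq 0$, the product formula gives
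\begin{equation}\label{eq:product}
q^{M \Theta} \leq T^{th}.
\end{equation}
By \eqref{eq:chardin} and \eqref{eq:ineqs},
\[
\frac{th}{M \Theta} \leq \frac{e_W \, t \binom{t+u}{u}}{M \Theta} \longrightarrow \frac{u+1}{u} \cdot \frac{D}{M} \leq \frac{2D}{M} < \tau \qquad \text{as } z \to \infty.
\]
For $z$ large enough in terms of $e_W$, the inequality \eqref{eq:product} thus contradicts $q > T^\tau$. Hence $\Delta = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:planes}]
Each $Z \in \cZ$ is a union of at most $r$ Galois orbits, each of them general, and $H(Z)$ is the product of their heights. Since $m\tau < \gamma$, it is enough to show for each $s \leq r$ that there are $O(Y^{m\tau})$ general orbits $Z = \{P_1, \dots, P_s\}$ with $H(Z) \leq Y$. The points of such an orbit have height at most $T := Y^{1/s}$, and we may assume that $T \geq 2$.

\smallskip
{\itshape Choosing a prime.} Call $\fp$ {\itshape good} for $Z$ if, at every place above $\fp$, the reductions of the $P_i$ are distinct and form a general set. By Lemma \ref{lm:open}, the tuples that fail this condition form a closed subset of $(\PP^n)^s$ over $\cO_K$. Fix finitely many multihomogeneous forms over $\cO_K$ defining it. One of them, say $\Phi$ of multidegree $(d_1, \dots, d_s)$, is nonzero at $(P_1, \dots, P_s)$.

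Let $L$ be the field generated by the $P_i$, so that $[L : K] \leq r!$. For a place $v$ of $L$ put
\[
\theta_v := |\Phi(P_1, \dots, P_s)|_v \prod_i \|P_i\|_v^{-d_i}.
\]
Then $\theta_v \leq 1$ at finite places, $\theta_v \ll 1$ at infinite places, and $\prod_v \theta_v^{n_v} \geq T^{-O(1)}$ by the product formula. If $\fp$ is not good, then $\theta_v < 1$ for some $v \mid \fp$, whence $\theta_v^{n_v} \leq q^{-1/r!}$. So at most $c_0$ primes of norm greater than $T^\tau$ fail to be good, for a constant $c_0$.

It follows that each $Z$ has a good prime among the first $c_0 + 1$ primes of norm greater than $T^\tau$. These have norm $O(T^\tau)$ by the prime ideal theorem. Fix one such $\fp$ and a place $v \mid \fp$ of $\Kbar$, and consider only those $Z$ for which $\fp$ is good.

\smallskip
{\itshape Sorting into classes.} The reduction $\overline{Z}$ of $Z$ at $v$ is a Frobenius-stable set of $s$ points of $\cX(\overline{\FF}_q)$. As $\#\cX(\FF_{q^f}) \ll q^{mf}$, the number of such sets is
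\[
O(q^{ms}) = O(T^{ms\tau}) = O(Y^{m\tau}).
\]
It remains to show that $O(1)$ orbits have a given reduction $\overline{Z}$.

\smallskip
{\itshape Bounding a class.} Fix an orbit $Z_0$ with reduction $\overline{Z}$. Let $F_1, F_2, \dots$ be a basis for the $\cO_\fp$-module of forms of degree $D$ that vanish on $X$ to order at least $M$ at each point of $Z_0$. We check that Lemma \ref{lm:det} applies to these forms, and that $\cS$ contains every orbit $Z$ in the class.

The inertia group at $v$ permutes $Z$ and preserves reductions. These are distinct, so it fixes each point of $Z$. Thus the points of $Z$ and of $Z_0$ are defined over the valuation ring $\widehat{\cO}$ of the completed maximal unramified extension of $K_\fp$, in which $\varpi$ is still a uniformizer.

Let $P \in Z$ and $P_0 \in Z_0$ have the same reduction. Since $\cX$ is smooth there, the completed local ring of $\cX_{\widehat{\cO}}$ is $\widehat{\cO}[[t_1, \dots, t_m]]$, and we may take the $t_b$ to vanish at $P_0$. Dehomogenize by a coordinate that is a unit at this point. Each $F_i$ then becomes a power series over $\widehat{\cO}$ with no term of degree less than $M$.

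This has two consequences. First, $t_b(P) \in \varpi \widehat{\cO}$, so \eqref{eq:close} holds for $P$ at $v$. As $Z$ is Galois-stable and the $F_i$ are defined over $K$, it holds at every place above $\fp$. Second, the reductions of the $F_i$ lie in the kernel in (G1) for $\overline{Z}$. They are linearly independent, because the $F_i$ form a basis of a saturated submodule. By (G1), the kernels for $Z_0$ and for $\overline{Z}$ have the same dimension. So the reductions span the kernel for $\overline{Z}$, and by (G2) they have finitely many common zeros. Lemma \ref{lm:det} now completes the proof.
\end{proof}

\section{Proof of the Theorem}

Put $\eta := d - 2j$ and $Y := B^{1/(g\eta)}$. By Lemma \ref{lm:param},
\[
N_U(B) = \sum_{Z \in \cZ} N_Z(B), \qquad N_Z(B) := \#\{ a \in \spn{Z}^\circ(K) : H(a) \leq B \}.
\]
The complement of $\spn{Z}^\circ$ in $\spn{Z}$ is a union of $r$ hyperplanes over $\Kbar$. The $K$-points of each lie in a proper $K$-subspace, which has $O(B^{r-1})$ points of height at most $B$ by Lemma \ref{lm:schanuel}. The same lemma therefore gives
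\begin{equation}\label{eq:oneplane}
N_Z(B) = \frac{s_{K,r}}{H_d(Z)} B^r + O\big( B^{r - 1/g} \log B \big).
\end{equation}

We use \eqref{eq:oneplane} when $H(Z) \leq Y$, and Lemma \ref{lm:large} otherwise. This gives
\[
N_U(B) - cB^r \ll \mathcal{R}_1 + \mathcal{R}_2 + \mathcal{R}_3,
\]
where Proposition \ref{pr:planes} and Lemma \ref{lm:heights} bound the three terms as follows:
\begin{align*}
\mathcal{R}_1 &:= \sum_{H(Z) \leq Y} B^{r - 1/g} \log B \ll B^{r - 1/g + \varepsilon} Y^{\gamma} = B^{r + \varepsilon} Y^{\gamma - \eta}, \\
\mathcal{R}_2 &:= \sum_{H(Z) > Y} \frac{B^{r + \varepsilon}}{H(Z)^{\eta}} \ll B^{r + \varepsilon} Y^{\gamma - \eta}, \\
\mathcal{R}_3 &:= \sum_{H(Z) > Y} \frac{B^r}{H_d(Z)} \ll \sum_{H(Z) > Y} \frac{B^r}{H(Z)^{d - j}} \ll B^r Y^{\gamma - \eta}.
\end{align*}
The last line also shows that the series for $c$ converges. By \eqref{eq:ineqs} we have $Y^{\gamma - \eta} \leq B^{-1/(2g\eta)}$. Since $\eta < d$, a small enough $\varepsilon$ gives \eqref{eq:main}. If $U(K)$ is nonempty then so is $\cZ$, and $c > 0$.

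Finally, suppose that \eqref{eq:range} holds. Put $k = \lfloor (d - 2e)/4m \rfloor$ and $j = m(k-1) + e - 1$. Both are positive since $ek^m \geq 2$, and $2j + 2mk < 4mk + 2e \leq d$. Projecting $X$ birationally onto a hypersurface of degree $e$ in $\PP^{m+1}$ shows that
\[
h_X(j) \geq \sum_{i=0}^{e-1} \binom{j - i + m}{m} \geq e \binom{mk}{m} \geq e k^m \geq r.
\]
(If $X$ is linear, the first inequality is an equality.) So \eqref{eq:hyp} holds. \qed

\begin{proof}[Proof of Corollary \ref{co:waring}]
Apply the theorem with $K = \QQ$, $X = \PP^m$, $j = r - 1$ and $k = r$. We claim that every set $Z$ of $r$ points is admissible.

For $P \in Z$, let $u_P$ be a product of $r - 1$ linear forms vanishing on $Z - \{P\}$ but not at $P$. These forms show that $Z$ imposes independent conditions on $S(j)$, and the forms in $u_P^M \cdot S(M + r)$ give (G1). For any $Q \notin Z$ there is a product $u$ of $r$ linear forms vanishing on $Z$ but not at $Q$. Then $u^{M+1} \in S(D)$ gives (G2).

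So $U$ contains every tensor of rank $r$. Conversely, a point of $U$ has rank exactly $r$, because its catalecticant has rank $r$. The number of tensors in question is therefore $2 \sum_{t \geq 1} N_U(B/t)$. The result follows, since $H(\spn{Z}) = \covol \Lambda_Z$ and $2\zeta(r) s_{\QQ, r}$ is the volume of the unit ball in $\RR^r$.
\end{proof}

\begin{rmk}
For $m = 1$, Corollary \ref{co:waring} holds for all $d \geq 3r$. In this case $Z$ is the zero set of a primitive binary form of degree $r$, whose height is $\asymp H(Z)$. So Proposition \ref{pr:planes} holds with $\gamma = r + \frac32$, and the argument above needs only $d - 2j \geq \gamma + \frac12$. The catalecticants here are Hankel matrices.
\end{rmk}

\begin{rmk}
The theorem is false with $\sigma_r$ in place of $U$. If $X = \PP^m$ with $m \geq 2$, then $\sigma_r$ contains the span of a rational tangent space and $r - 2$ further rational points of $\nu_d(X)$. For a suitable choice this linear space has $\gg B^{r + m - 1}$ points of height at most $B$.
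\end{rmk}

\section{The Batyrev--Manin conjecture for secant varieties}\label{sec:BM}

It remains to compare the theorem with the geometry of $\sigma_r$.

\begin{co}\label{co:BM}
Under \eqref{eq:hyp}, the variety $\sigma_r(X,d)$ with its hyperplane bundle satisfies the Batyrev--Manin conjecture.
\end{co}

To make this precise, let $\widetilde{\sigma}$ be a resolution of $\sigma_r$ and let $\mathcal{L}$ be the pullback of the hyperplane class. Let $\alpha$ be the least real number for which $K_{\widetilde\sigma} + \alpha \mathcal{L}$ is pseudoeffective. Let $\beta$ be the codimension of the smallest face of the pseudoeffective cone containing this class. Neither depends on the resolution. The conjecture \cite{BM, BT} asserts that for each $\varepsilon > 0$ there is a dense open set $V$ with $N_V(B) \ll B^{\alpha + \varepsilon}$. We prove its refined form: for every dense open $V \subseteq U$,
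\begin{equation}\label{eq:BM}
N_V(B) = (c_V + o(1)) B^{\alpha} (\log B)^{\beta - 1},
\end{equation}
with $c_V > 0$ whenever $V(K)$ is nonempty. The latter can always be arranged by enlarging $K$.

\begin{proof}[Proof of Corollary \ref{co:BM}]
A proper closed subset of a plane $\spn{Z}$ has $o(B^r)$ points of height at most $B$. By \eqref{eq:main} and \eqref{eq:oneplane}, the planes outside a large finite subset of $\cZ$ contribute an arbitrarily small multiple of $B^r$. Hence $N_V(B) = (c_V + o(1)) B^r$, where $c_V$ is the part of the series in \eqref{eq:main} over planes meeting $V$. So we must show that $\alpha = r$ and $\beta = 1$.

Let $\cH$ be a resolution of $\Sym^r X$ on which $Z \mapsto \spn{Z}$ extends to a morphism to the Grassmannian. Let $\cE$ be the pullback of the tautological subbundle, and put $\cD = \det \cE^\vee$. By Lemma \ref{lm:param}, the bundle of lines $p \colon \PP(\cE) \to \cH$ is a resolution of $\sigma_r$, and
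\[
K_{\PP(\cE)} + r\mathcal{L} = p^*(K_\cH + \cD).
\]
Pseudoeffective classes have nonnegative degree on the lines in the fibers of $p$, and the classes of degree zero form the hyperplane of pullbacks from $\cH$. It is therefore enough to show that $K_\cH + \cD$ is big. This also identifies $p$ with the Iitaka fibration of the adjoint class, which is the fibration of \cite{BT}.

We work over $\Kbar$. Let $\varphi \colon \cH' \to \cH$ be the normalization of $\cH$ in the function field of $X^r$. It is a finite Galois cover whose group is the symmetric group on $r$ letters, and it comes with a birational morphism $(P_1, \dots, P_r) \colon \cH' \to X^r$. Let $\mathcal{A}$ be the pullback of $\cO(1, \dots, 1)$, which is big. Choose $u_1, \dots, u_r \in S(j)$ so that $\theta := \det(u_b(P_i))$ is a nonzero section of $j\mathcal{A}$. Write $\succeq$ when a difference is linearly equivalent to an effective divisor. We claim that
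\begin{equation}\label{eq:three}
K_{\cH'} \succeq -(m+1)\mathcal{A}, \qquad \varphi^* \cD \succeq (d - j)\mathcal{A}, \qquad j\mathcal{A} \succeq \operatorname{Ram}(\varphi).
\end{equation}

For the first, a finite linear projection $X \to \PP^m$ gives a dominant, generically finite morphism $\cH' \to (\PP^m)^r$, and we pull back the canonical bundle.

For the second, $\varphi^* \cD$ is $d\mathcal{A}$ minus the common zero divisor of the maximal minors of $E_d$. By \eqref{eq:shift} with varying $\ell$, this divisor is at most $\operatorname{div} \theta$.

For the third, consider a prime divisor of $\cH'$ whose inertia group is generated by a permutation of order $t \geq 2$. Dehomogenize by a linear form that is nonzero at every $P_i$ over the generic point of the divisor. For each cycle of the permutation, of length $l$ say, apply the discrete Fourier transform to the corresponding $l$ columns of $(u_b(P_i))$. The inertia generator multiplies the new columns by the $l$ distinct $l$th roots of unity. So they vanish along the divisor to orders at least $0, t/l, \dots, (l-1)t/l$. Thus $\theta$ vanishes to order at least $\frac{t}{2} \sum (l - 1)$, the sum being over the cycles. This equals $t - 1$ for a transposition and is at least $t$ otherwise. Hence $\operatorname{div} \theta \geq \operatorname{Ram}(\varphi)$.

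Combining the three parts of \eqref{eq:three} gives
\[
\varphi^*(K_\cH + \cD) = K_{\cH'} - \operatorname{Ram}(\varphi) + \varphi^* \cD \succeq (d - 2j - m - 1)\mathcal{A}.
\]
The coefficient is positive by \eqref{eq:hyp}, so $K_\cH + \cD$ is big.
\end{proof}

\end{document}
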